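\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\Ai{\mathrm{Ai}}
\allowdisplaybreaks

\begin{document}

\title[Poisson excursions and reliability roots]{The area under a Poisson excursion and the reliability roots of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sokal has conjectured that the generating polynomial $J_n$ of connected labelled graphs has no zero in the open unit disc, that is, that complete graphs satisfy the Brown--Colbourn bound on reliability roots. We prove this for all sufficiently large $n$. The smallest modulus of a zero of $J_n$ is shown to be $1+\kappa n^{-3/2}+o(n^{-3/2})$, where $\kappa>0$ is determined by the area under the Brownian excursion. We also show that the bound fails when the edges at one vertex are given a multiplicity $r$ with $\sqrt n\ll r\ll n$.
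\end{abstract}

\maketitle

\section{Introduction}

Let $C(n,m)$ be the number of connected graphs with $n$ labelled vertices and $m$ edges, and let
\begin{equation}\label{eq:J}
J_n(y)=\sum_{k\geq0}C(n,n-1+k)\,(y-1)^k .
\end{equation}
This polynomial is the evaluation $T_{K_n}(1,y)$ of the Tutte polynomial of the complete graph, and it counts labelled trees by inversions \cite{MaRi}. If the edges of $K_n$ fail independently with probability $q$, the graph stays connected with probability
$$(1-q)^{n-1}q^{\binom{n-1}{2}}J_n(1/q).$$

Brown \& Colbourn \cite{BrCo} conjectured that, for every connected graph, the roots of this reliability polynomial lie in the disc $|q|\leq1$. This is true for series-parallel graphs \cite{Wag} and false in general \cite{RoSo,BrMo}. The case of complete graphs has remained open, and Sokal \cite{Sok} conjectured that the bound holds for them: $J_n$ should have no zero in $|y|<1$.

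We prove this conjecture for all large $n$, and we locate the zeros of smallest modulus. One may regard $J_n(e^{-\mu})$ as the Laplace transform of the area under an excursion of a Poisson process with drift $-1$. To derive this representation, which enters the proof of Theorem \ref{theo:3}, we use the idea by which Profeta \cite{Pro} handled stable excursions. When there are no negative jumps, translating the path turns its starting point into the Laplace variable of its duration, so that all the transforms are ratios of translates of one Airy-type function. Here this function is
\begin{equation}\label{eq:Phi}
\Phi_\mu(\lambda)=\sum_{k=0}^{+\infty}\frac{(-1)^k}{k!\,\mu^k}\,e^{-\frac{(1+\lambda+k\mu)^2}{2\mu}}
=\frac{1}{i\sqrt{2\pi\mu}}\int_{i\R}e^{\frac1\mu\left(\frac{w^2}{2}+(1+\lambda)w-e^w\right)}dw,\qquad\mu>0.
\end{equation}
In terms of the deformed exponential $F(x,y)=\sum_{k\geq0}y^{\binom k2}x^k/k!$, it reads
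\begin{equation}\label{eq:PhiF}
\Phi_\mu(\lambda)=e^{-\frac{(1+\lambda)^2}{2\mu}}\,F\left(-\mu^{-1}e^{-1-\lambda-\mu/2},\,e^{-\mu}\right).
\end{equation}

\subsection{The reliability roots of the complete graph}
Let $\A$ be the area under the standard normalized Brownian excursion. Its Laplace transform is an entire function, and we set
$$\Psi(s)=\E\left[e^{-s\A}\right],\qquad \kappa=\inf\{-\Re s:\ \Psi(s)=0\}.$$

\begin{theorem}\label{theo:1}
There exists $n_0$ such that, for $n\geq n_0$, the polynomial $J_n$ has no zero in the closed unit disc. More precisely, $0<\kappa<+\infty$ and
$$\min\{|y|:\ J_n(y)=0\}=1+\frac{\kappa}{n^{3/2}}+o\left(\frac{1}{n^{3/2}}\right),\qquad n\rightarrow+\infty.$$
\end{theorem}

\noindent
Thus, apart from $q=1$, the largest reliability root of $K_n$ has modulus $1-(\kappa+o(1))n^{-3/2}$. The proof uses compactness and gives no value for $n_0$. It leaves Sokal's conjecture open for finitely many $n$.\\

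\noindent
The closest earlier work concerns the zeros $x_k$ of $F(\cdot,y)$. Sokal observed that $(y-1)^{n-1}J_n(y)=-(n-1)!\sum_k x_k^{-n}$ for $|y|<1$, and he separated the $x_k$ for small $|y|$, see \cite{Sok,Kuz}. His conjecture that $|x_k|<|y||x_{k+1}|$ in the whole disc was recently proved in \cite{Zer}. It implies at once that $J_n(y)\neq0$ for $|y|\leq2^{-1/n}$, which is the best previous bound known to us. We use \cite{Zer} away from $y=1$. The main work is near $y=1$, where the ratios $x_1/x_k$ tend to $1$ and where the extremal zeros of $J_n$ lie.\\

\noindent
For real $y$ close to $1$, the integral in (\ref{eq:Phi}) and its Airy behaviour go back to Flajolet, Salvy \& Schaeffer \cite{FSS} and to Dovgal et al.\ \cite{Dov}. We need complex values of $y$, up to and slightly beyond the unit circle.

\subsection{The area under a Brownian excursion}
The positivity of $\kappa$ is a property of the Airy distribution.

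\begin{theorem}\label{theo:2}
The function $\Psi$ has no zero in the half-plane $\Re s\geq0$. It has at least one zero, and finitely many in each half-plane $\Re s\geq -M$.
\end{theorem}

\noindent
In particular, the characteristic function of $\A$ never vanishes. The link between $\A$ and connected graphs is due to Spencer \cite{Spe}, see also the survey \cite{Jan}.

\subsection{Complete graphs with multiple edges at one vertex}
Join a new vertex to each vertex of $K_n$ by $r$ parallel edges, and set
$$J_{n,r}(y)=\sum_H(y-1)^{e(H)-n},$$
where $H$ runs over the connected spanning subgraphs of this multigraph and $e(H)$ is the number of edges. Thus $J_{n,1}=J_{n+1}$.

\begin{theorem}\label{theo:3}
Let $r=r_n$ satisfy $r/\sqrt n\rightarrow+\infty$ and $r/n\rightarrow0$. For $n$ large enough, $J_{n,r}$ has a zero in $0<|y|<1$.
\end{theorem}

\noindent
These multigraphs therefore violate the Brown--Colbourn bound, and Theorem \ref{theo:1} cannot be obtained by an induction running through all the polynomials $J_{n,r}$. The counterexamples of \cite{RoSo,BrMo} rest on numerical computation. Ours come from a phase transition, by the argument of Yang \& Lee \cite{YaLe}.

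\subsection{Outline of the paper}
Section 2 lists the results that we quote and adapts Profeta's formula to the Poisson process. Theorems \ref{theo:1}, \ref{theo:2} and \ref{theo:3} are proved in Sections 3, 4 and 5; Section 4 does not depend on Section 3. The estimates on $\Phi_\mu$ for complex $\mu$ are established in Section 6.

\section{Preliminaries}

\subsection{Notations and known results}
Let $(\mathcal N_t)$ be a Poisson process of rate $1$. Under $\Pb_z$, we set $L_t=z+\mathcal N_t-t$ and $T_0=\inf\{t\geq0: L_t=0\}$. This time is a.s.\ finite for $z\geq0$. We denote by $F_N(x,y)$ the sum of the terms of $F$ of degree at most $N$ in $x$, and by $-a_1>-a_2>\cdots$ the zeros of $\Ai$, which are simple, with $a_1=2.338\ldots$ We shall use the following results.

\begin{enumerate}
\item By Wright \cite{Wri} and Spencer \cite{Spe} for the limit, and Bollob\'as \cite[Chapter 5]{Bol} for the bound, there is a constant $c$ such that, for all $k\geq1$,
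\begin{equation}\label{eq:Wright}
\lim_{n\rightarrow+\infty}\frac{C(n,n-1+k)}{n^{n-2+3k/2}}=\frac{\E[\A^k]}{k!},\qquad
\sup_{n\geq1}\frac{C(n,n-1+k)}{n^{n-2+3k/2}}\leq\left(\frac ck\right)^{k/2}.
\end{equation}
\item One has $\E[\A]=\sqrt{\pi/8}$ and $\E[\A^2]=5/12$, and the formula of Darling and Louchard holds for $s>0$, see \cite{Jan}:
\begin{equation}\label{eq:DL}
\Psi(s)=\sqrt{2\pi}\,s\sum_{k=1}^{+\infty}\exp\left(-2^{-1/3}a_k\,s^{2/3}\right).
\end{equation}
It extends analytically to $|\arg s|<3\pi/4$.
\item By \cite{Zer}, for $0<|y|\leq1$ and $y\neq1$, the zeros $x_1,x_2,\ldots$ of $F(\cdot,y)$ are simple and satisfy
\begin{equation}\label{eq:sep}
|x_k|<|y|\,|x_{k+1}|,\qquad k\geq1.
\end{equation}
We only need that the zero of smallest modulus is unique and simple. This is also true of $F(x,0)=1+x$.
\end{enumerate}

\subsection{The key proposition}
The next formula is the Poisson version of the key proposition of \cite[Section 2.2]{Pro}, and the passage from $\lambda=0$ to $\lambda>0$ is taken from there.

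\begin{proposition}\label{prop:key}
For $z,\lambda\geq0$ and $\mu>0$,
$$\E_z\left[e^{-\lambda T_0-\mu\int_0^{T_0}L_sds}\right]=\frac{\Phi_\mu(\lambda+\mu z)}{\Phi_\mu(\lambda)}.$$
\end{proposition}

\begin{proof}
Differentiating the series (\ref{eq:Phi}) gives $\mu\Phi_\mu'(\lambda)=\Phi_\mu(\lambda+\mu)-(1+\lambda)\Phi_\mu(\lambda)$. The function $u(z)=\Phi_\mu(\mu z)$ is bounded on $[0,+\infty)$ and thus satisfies
$$u(z+1)-u(z)-u'(z)=\mu z\,u(z).$$
The left-hand side is the generator of $L$ applied to $u$. Hence $u(L_t)\exp(-\mu\int_0^tL_sds)$, stopped at $T_0$, is a bounded martingale, and
$$u(z)=u(0)\,\E_z\left[e^{-\mu\int_0^{T_0}L_sds}\right].$$
As $u$ is not identically zero, it has no zero on $[0,+\infty)$.

Now put $b=\lambda/\mu$. Started from $z+b$, the process must visit $b$ before $0$. Up to that visit, it is a path from $z$ to $0$ raised by $b$, and raising it adds $bT_0$ to its area. By the strong Markov property,
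$$u(z+b)=\E_z\left[e^{-\mu bT_0-\mu\int_0^{T_0}L_sds}\right]u(b),$$
which is the claim.
\end{proof}

The sum of $(y-1)^{e(H)}$ over all the spanning subgraphs of the multigraph of Section 1.3 is $y^{\binom n2+rn}$. Splitting off the component of the new vertex gives the classical identity of formal series
\begin{equation}\label{eq:ratio}
\frac{F(xy^r,y)}{F(x,y)}=\sum_{n\geq0}(y-1)^nJ_{n,r}(y)\frac{x^n}{n!}.
\end{equation}
Since $\partial_xF(x,y)=F(xy,y)$, the case $r=1$ shows that, for every $y\in\C$ and $N\geq n$,
\begin{equation}\label{eq:coef}
[x^{n-1}]\,\frac{\partial_xF_N(x,y)}{F_N(x,y)}=\frac{(y-1)^{n-1}}{(n-1)!}J_n(y).
\end{equation}
We also obtain a continuous-time form of Spencer's representation \cite{Spe}.

\begin{corollary}\label{coro:area}
For integers $n\geq0$, $r\geq1$ and $\mu\in\C\setminus\{0\}$,
$$\E_r\left[e^{-\mu\int_0^{T_0}L_sds}1_{\{T_0=n+r\}}\right]=\frac{e^{-n-r-\mu(n+r^2)/2}}{n!}\left(\frac{1-e^{-\mu}}{\mu}\right)^nJ_{n,r}(e^{-\mu}).$$
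\end{corollary}

\begin{proof}
Under $\Pb_r$ the time $T_0$ is an integer. For $\mu>0$, insert (\ref{eq:PhiF}) and (\ref{eq:ratio}) in Proposition \ref{prop:key}, with $z=r$ and $\lambda$ large, and compare the coefficients of $e^{-(n+r)\lambda}$. Both sides are analytic in $\mu$, because the area is bounded on $\{T_0=n+r\}$.
\end{proof}

\section{The reliability roots of the complete graph}

The main step is to confine the small zeros of $J_n$ to a window of width $n^{-3/2}$ around $1$.

\begin{proposition}\label{prop:window}
For every $M>0$ there is $R>0$ such that, for $n$ large enough, each zero of $J_n$ with $|y|\leq1+Mn^{-3/2}$ satisfies $|y-1|\leq Rn^{-3/2}$.
\end{proposition}

If this fails, there are points $y=y_n$, along a sequence $n\rightarrow+\infty$, such that
$$J_n(y)=0,\qquad|y|\leq1+Mn^{-3/2},\qquad n^{3/2}|y-1|\rightarrow+\infty.$$
We may assume that $y$ converges to a point $y_\ast$ of the closed unit disc. We rule out in turn $y_\ast\neq1$ and $y_\ast=1$. As the series $F$ diverges for $|y|>1$, we work with its truncations.

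\subsection{Proof of Proposition \ref{prop:window}: the case $y_\ast\neq1$}
For $k\leq n$ and $n$ large, $|y|^{\binom k2}\leq e^{Mk/\sqrt n}\leq2^k$. Hence $F_n(\cdot,y)\rightarrow F(\cdot,y_\ast)$ locally uniformly. By (\ref{eq:sep}), there is $\varrho$ such that $F(\cdot,y_\ast)$ has exactly one zero $x_1$ in $|x|\leq\varrho$, which is simple and satisfies $|x_1|<\varrho$. For $n$ large, $F_n(\cdot,y)$ then has a single zero $\widetilde x_n$ in this disc, and $\widetilde x_n\rightarrow x_1$. By (\ref{eq:coef}) and the residue theorem,
$$\frac{(y-1)^{n-1}}{(n-1)!}J_n(y)=-\widetilde x_n^{\,-n}+\frac1{2\pi i}\oint_{|x|=\varrho}\frac{\partial_xF_n(x,y)}{F_n(x,y)}\frac{dx}{x^n}=-\widetilde x_n^{\,-n}+O(\varrho^{-n}).$$
This is not zero for $n$ large, a contradiction.

\subsection{Proof of Proposition \ref{prop:window}: the case $y_\ast=1$}
Write $y=e^{-\mu}$ with $\mu\rightarrow0$. Then $n^{3/2}|\mu|\rightarrow+\infty$ and $\Re\mu\geq-Mn^{-3/2}$. After a conjugation and an extraction, we may assume that $\Im\mu\geq0$ and $\arg\mu\rightarrow\varphi\in[0,\pi/2]$. Set
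$$N=n+\left\lceil n^{3/4}|\mu|^{-1/2}\right\rceil,\qquad h=|\mu|^{2/3},\qquad f(\lambda)=F_N\left(-\mu^{-1}e^{-1-\lambda-\mu/2},y\right).$$
We have $nh\rightarrow+\infty$, $N|\mu|\rightarrow+\infty$ and $Nn^{-3/2}\rightarrow0$, so that Proposition \ref{prop:phi} in the Appendix applies to $f$. Let $\gamma$ and $K$ be the constants that it provides.

The function $f$ is $2\pi i$-periodic. By (\ref{eq:coef}), for $b$ large,
\begin{equation}\label{eq:cn}
c_n:=\frac{1}{2\pi i}\int_{b-i\pi}^{b+i\pi}\left(\frac{f'(\lambda)}{f(\lambda)}-\frac1\mu\right)e^{n\lambda}d\lambda
=\left(\frac{e^{-1-\mu/2}}{\mu}\right)^n\frac{(1-y)^{n-1}}{(n-1)!}J_n(y),
\end{equation}
since the constant $1/\mu$ contributes nothing to the integral.

The limit function in Proposition \ref{prop:phi}(i) has its zeros at the points $\ell_k=-2^{-1/3}a_ke^{2i\varphi/3}$. The numbers $\beta_k=-\Re\ell_k$ increase strictly and satisfy $\beta_k\geq|\ell_k|/2>\gamma|\Im\ell_k|$. Fix $\beta\in(\beta_1,\beta_2)$ and consider the path
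$$\Gamma=\left\{\lambda:\ |\Im\lambda|\leq\pi,\ \Re\lambda=-\max(\beta h,\gamma|\Im\lambda|)\right\}.$$
Let $D$ be the closed part of the strip $|\Im\lambda|\leq\pi$ lying to the right of $\Gamma$, and let $K'=\max(K,2\beta/\gamma)$.

A point of $D$ with $|\lambda|\geq K'h$ satisfies $\Re\lambda\geq-\gamma|\Im\lambda|$, so it is not a zero of $f$, by Proposition \ref{prop:phi}(ii). Among the points $h\ell_k$, only $h\ell_1$ belongs to $D$, and it is an interior point. Applying Proposition \ref{prop:phi}(i) and Hurwitz's theorem in the disc $|\lambda|\leq K'h$, we find that $f$ has exactly one zero $\lambda_1$ in $D$, that it is simple, and that $\lambda_1/h\rightarrow\ell_1$. Moreover,
\begin{equation}\label{eq:onGamma}
\left|\frac{f'(\lambda)}{f(\lambda)}-\frac1\mu\right|\leq\frac Ch\left(1+\frac{|\Im\lambda|}h\right)^{1/2},\qquad\lambda\in\Gamma.
\end{equation}
For $|\lambda|\geq K'h$ this is (ii). For $|\lambda|\leq K'h$, the logarithmic derivative of (i) shows that $f'/f-1/\mu=\lambda/\mu+O(1/h)=O(1/h)$.

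We now move the path of integration in (\ref{eq:cn}) to $\Gamma$. The horizontal sides cancel by periodicity. With (\ref{eq:onGamma}) and $\Im\lambda=hu$, we obtain
$$\left|c_n-e^{n\lambda_1}\right|\leq C\int_\R(1+|u|)^{1/2}e^{-nh\max(\beta,\gamma|u|)}du=O\left(e^{-\beta nh}\right).$$
But $|e^{n\lambda_1}|=e^{-(\beta_1+o(1))nh}$, with $\beta_1<\beta$ and $nh\rightarrow+\infty$. Hence $c_n\neq0$ for $n$ large, which contradicts $J_n(y)=0$. \qed

\subsection{Proof of Theorem \ref{theo:1}: the critical window}
By (\ref{eq:J}), Cayley's formula $C(n,n-1)=n^{n-2}$, (\ref{eq:Wright}) and dominated convergence,
$$\frac{J_n(1-sn^{-3/2})}{n^{n-2}}\xrightarrow[n\rightarrow+\infty]{}\sum_{k\geq0}\frac{\E[\A^k]}{k!}(-s)^k=\Psi(s),$$
locally uniformly in $s\in\C$. For bounded $s$ we have
$$|1-sn^{-3/2}|=1-n^{-3/2}\,\Re s+O(n^{-3}).$$
By Theorem \ref{theo:2}, the infimum defining $\kappa$ is attained and $0<\kappa<+\infty$. Hurwitz's theorem then gives a zero of $J_n$ of modulus $1+(\kappa+o(1))n^{-3/2}$.

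Conversely, let $1-s_nn^{-3/2}$ be a zero of smallest modulus. Proposition \ref{prop:window} with $M=\kappa+1$ shows that $(s_n)$ is bounded. Its limit points are zeros of $\Psi$, so that $\liminf(-\Re s_n)\geq\kappa$. \qed

\section{The area under a Brownian excursion}

\subsection{Proof of Theorem \ref{theo:2}: the right half-plane}
Let $\Re s\geq0$. The second derivative of $a\mapsto e^{-sa}$ is bounded by $|s|^2$ on $[0,+\infty)$, and the variance of $\A$ is $\frac5{12}-\frac\pi8<0.024$. Taylor's formula at $a=\E[\A]$ gives
\begin{equation}\label{eq:Taylor}
\left|\Psi(s)-e^{-s\sqrt{\pi/8}}\right|\leq0.012\,|s|^2.
\end{equation}
If $|s|\leq\sqrt8$, the right-hand side is at most $0.096$, while the exponential has modulus at least $e^{-\sqrt\pi}>0.16$. Hence $\Psi(s)\neq0$.

If $|s|\geq\sqrt8$, then $\Re s^{2/3}\geq|s|^{2/3}/2\geq1$. Using (\ref{eq:DL}) at the point $1$, we get
$$\sum_{k\geq2}\left|e^{-2^{-1/3}(a_k-a_1)s^{2/3}}\right|\leq\sum_{k\geq2}e^{-2^{-1/3}(a_k-a_1)}=\frac{e^{2^{-1/3}a_1}\,\Psi(1)}{\sqrt{2\pi}}-1.$$
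Here $e^{2^{-1/3}a_1}<6.5$, and $\Psi(1)<0.55$ by (\ref{eq:Taylor}). The sum is therefore less than $0.43$. The first term of (\ref{eq:DL}) dominates all the others, and $\Psi(s)\neq0$ again.

\subsection{Proof of Theorem \ref{theo:2}: the other zeros}
As $|s|\rightarrow+\infty$ in the half-plane $\Re s\geq-M$, we eventually have $|\arg s|\leq2\pi/3$, so that $\Re s^{2/3}\rightarrow+\infty$. The previous bound applies as soon as $\Re s^{2/3}\geq1$. Hence the zeros in this half-plane form a bounded, and thus finite, set.

By (\ref{eq:Wright}), the order of $\Psi$ is at most $2$. If it had no zero, Hadamard's theorem would make it the exponential of a polynomial of degree at most $2$, and $\A$ would be Gaussian. This is impossible, since $\A$ is nonnegative with positive variance. \qed

\section{Complete graphs with multiple edges at one vertex}

\subsection{Proof of Theorem \ref{theo:3}: small real parameters}
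Put $m=n+r$ and
$$\psi_n(\mu)=\E_r\left[e^{-\mu\int_0^{T_0}L_sds}\,\Big|\,T_0=m\right].$$
Given $\mathcal N_m=n$, the jump times in $[0,m]$ may be written $m-U_1,\ldots,m-U_n$, where the $U_j$ are independent and uniform on $[0,m]$. Up to a null set, the event $\{T_0=m\}$ is then
$$B=\{U_{(j)}>j\ \text{ for }1\leq j\leq n\},$$
where the $U_{(j)}$ are the order statistics. On this event the area equals $rm/2+\sum_j(U_j-m/2)$. Therefore, for $\mu>0$,
\begin{equation}\label{eq:tilt}
\psi_n(\mu)=e^{-\mu rm/2}\left(\frac{\sinh(\mu m/2)}{\mu m/2}\right)^n\frac{\Pi(\mu)}{\Pi(0)},
\end{equation}
where $\Pi(\mu)$ is the probability of $B$ when the $U_j$ are independent with density proportional to $e^{-\mu u}$ on $[0,m]$.

For variables uniform on $[0,l]$ with $l\geq n$, the event $B$ has probability $1-n/l$, by Daniels' formula \cite{Dan}. In particular $\Pi(0)=r/m$. Take $\mu=sr/m^2$ with $0<s\leq1$. Then
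$$\frac{1-e^{-\mu m}}{\mu}\geq m-\frac{\mu m^2}2\geq n+\frac r2,$$
so the tilted density is at most $1/(n+r/2)$. The tilted law thus lies stochastically between the uniform laws on $[0,n+r/2]$ and on $[0,m]$. As $B$ is an increasing event, $\Pi(0)/2\leq\Pi(\mu)\leq\Pi(0)$. Since $r^2/m\rightarrow+\infty$ and $r/m\rightarrow0$, formula (\ref{eq:tilt}) yields
\begin{equation}\label{eq:free}
g_n(s):=-\frac m{r^2}\ln\psi_n\left(\frac{sr}{m^2}\right)\xrightarrow[n\rightarrow+\infty]{}\frac s2-\frac{s^2}{24},\qquad0<s\leq1.
\end{equation}

\subsection{Proof of Theorem \ref{theo:3}: existence of a zero}
Suppose that $J_{n,r}$ has no zero in $0<|y|<1$ for infinitely many $n$. By Corollary \ref{coro:area}, $\psi_n$ then has no zero in the half-plane $\Re\mu>0$, where $|\psi_n|\leq1$. So $g_n$ extends holomorphically to $\Re s>0$, with nonnegative real part. These functions form a normal family. By Vitali's theorem, the convergence (\ref{eq:free}) holds along this subsequence in the whole half-plane. This is absurd, because the limit is negative for real $s>12$. \qed

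\section{Appendix on the function $\Phi_\mu$}

In this section, $(\mu,N)$ runs along a sequence with $\mu\neq0$, $\Im\mu\geq0$ and
\begin{equation}\label{eq:hyp}
\begin{gathered}
\mu\rightarrow0,\qquad\vartheta:=\arg\mu\rightarrow\varphi\in[0,\pi/2],\\
\Lambda:=N|\mu|\rightarrow+\infty,\qquad N\max(-\Re\mu,0)\rightarrow0.
\end{gathered}
\end{equation}
All statements hold far enough along the sequence, with constants independent of its term and of $\lambda$. We set $h=|\mu|^{2/3}$ and
$$f(\lambda)=F_N\left(-\mu^{-1}e^{-1-\lambda-\mu/2},e^{-\mu}\right)=\sum_{k=0}^N\frac{(-1)^k}{k!\,\mu^k}e^{-k(1+\lambda)-\mu k^2/2}.$$
Thus $e^{-(1+\lambda)^2/(2\mu)}f(\lambda)$ is a partial sum of the series (\ref{eq:Phi}).

\begin{proposition}\label{prop:phi}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] There are numbers $b_\mu\neq0$ such that, locally uniformly in $\ell\in\C$,
$$b_\mu\,e^{-\frac{(1+h\ell)^2}{2\mu}}f(h\ell)\longrightarrow\Ai\left(2^{1/3}e^{-2i\varphi/3}\ell\right).$$
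\item[(ii)] There are $\gamma\in(0,\frac1{10})$ and $K,C>0$ such that $f$ has no zero in
$$\Omega_{\gamma,K}=\left\{\lambda:\ |\Im\lambda|\leq\pi,\ \Re\lambda\geq-\gamma|\Im\lambda|,\ |\lambda|\geq Kh\right\},$$
and
$$\left|\frac{f'(\lambda)}{f(\lambda)}-\frac1\mu\right|\leq C\,\frac{|\lambda|^{1/2}}{|\mu|}\qquad\text{for }\lambda\in\Omega_{\gamma,K}\text{ with }\Re\lambda\leq0.$$
\end{enumerate}
\end{proposition}

The proof is a saddle-point analysis for the phase
$$S_\lambda(w)=\tfrac12(w+1+\lambda)^2-e^w.$$
It involves the tree function $\tau(\lambda)=\sum_{k\geq1}\frac{k^{k-1}}{k!}e^{-k(1+\lambda)}$. This function is $2\pi i$-periodic and extends holomorphically outside the half-lines $(-\infty,0]+2\pi i\Z$, where it does not take the value $1$. It satisfies $|\tau|<1$ on $i\R\setminus2\pi i\Z$, and
$$\tau e^{-\tau}=e^{-1-\lambda},\qquad\tau'=-\frac\tau{1-\tau},\qquad1-\tau(\lambda)\sim\sqrt{2\lambda}\quad\text{as }\lambda\rightarrow0.$$

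The function $(1+\sigma)e^{-\sigma}$ increases from $-\infty$ to $1$ on $(-\infty,0]$. We may thus define $\chi(t)\leq0$, for $t\in\R$, by
$$(1+\chi(t))e^{-\chi(t)}=\cos t.$$
Then $\chi$ is even, $2\pi$-periodic, smooth outside $2\pi\Z$ and decreasing on $[0,\pi]$, with $\chi(t)\sim-|t|$ at $0$. Its minimum $\sigma_\ast=\chi(\pi)$ lies in $(-\frac32,-\frac54)$.

\subsection{The integral representation}

\begin{lemma}\label{lem:int}
There is $t_1\geq30$ such that, uniformly for $|\Re\lambda|\leq\frac18$ and $|\Im\lambda|\leq7$,
$$i\sqrt{2\pi\mu}\,f(\lambda)=\int_{-it_1}^{\sigma_\ast+it_1}e^{S_\lambda(w)/\mu}dw+O\left(e^{-2/|\mu|}\right).$$
\end{lemma}

\begin{proof}
Let $e_N(u)=\sum_{k\leq N}u^k/k!$. Computing $N+1$ Gaussian integrals gives
\begin{equation}\label{eq:gauss}
i\sqrt{2\pi\mu}\,f(\lambda)=\int e^{\frac{(w+1+\lambda)^2}{2\mu}}\,e_N\left(-\frac{e^w}\mu\right)dw
\end{equation}
on any path going from infinity in the direction $e^{-3\pi i/8}$ to infinity in the direction $e^{5\pi i/8}$. We take the polygonal line with vertices
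$$-4i\Lambda,\qquad-it_1,\qquad\sigma_\ast+it_1,\qquad\sigma_\ast+4i\Lambda,$$
completed by two rays in these directions.

On the two vertical segments, write $w=\sigma+it$. Then $\Re S_\lambda=-t^2/2+O(|t|)$ and $\Im S_\lambda=t(\sigma+1+\Re\lambda)+O(1)$. For $t_1$ large enough, it follows that
$$-t^2\leq\Re S_\lambda\leq-|t|\qquad\text{and}\qquad\Im S_\lambda\leq-|t|/9.$$
Since $|t|\leq4\Lambda$ and $\Lambda\max(-\cos\vartheta,0)\rightarrow0$, we obtain
\begin{equation}\label{eq:vert}
\Re\left(e^{-i\vartheta}S_\lambda(w)\right)=\cos\vartheta\;\Re S_\lambda+\sin\vartheta\;\Im S_\lambda\leq-|t|/10.
\end{equation}

On the three bounded segments we have $|e^w|\leq1$, so that
$$\left|e_N(-e^w/\mu)-\exp(-e^w/\mu)\right|\leq\sum_{k>N}\left(\frac e\Lambda\right)^k\leq\exp\left(-\frac{\Lambda\ln(\Lambda/e)}{|\mu|}\right).$$
Their length is $O(\Lambda)$, and by (\ref{eq:vert}) the Gaussian factor in (\ref{eq:gauss}) is at most $e^{O(1)/|\mu|}$ on them. We may therefore replace $e_N$ by the exponential there. By (\ref{eq:vert}) again, the vertical segments then contribute $O(e^{-3/|\mu|})$.

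On a ray, write $w=w_0+\rho d$, where $w_0$ is its origin, $d$ its direction and $\rho\geq0$. In both cases $d^2=e^{5\pi i/4}$ and $d\,w_0=4\Lambda e^{9\pi i/8}+O(1)$. We have $\cos(5\pi/4-\vartheta)<0$ and $\cos(9\pi/8-\vartheta)\leq-0.38$. Also, $\Re w\leq\rho$ gives $|e_N(-e^w/\mu)|\leq e^{(1+\Lambda\rho)/|\mu|}$. Together with (\ref{eq:vert}) at $w_0$, this bounds the integrand of (\ref{eq:gauss}) by $\exp(-\Lambda(1+\rho)/(3|\mu|))$. The rays are thus negligible as well.
\end{proof}

\subsection{A path of descent}
For $\lambda$ on the imaginary axis, one path serves for all the angles $\varphi\in[0,\pi/2]$.

\begin{lemma}\label{lem:path}
Let $\lambda=-i\alpha$ with $0\leq\alpha<2\pi$. There is a continuous, piecewise smooth and non-increasing function $\xi$ on $[-t_1,t_1]$ such that the path $t\mapsto\xi(t)+it$ joins $-it_1$ to $\sigma_\ast+it_1$, and such that $\Re(e^{-i\varphi}S_\lambda)$ attains its maximum on this path at a single point $w_0$. This point satisfies $S_\lambda'(w_0)=0$ and $e^{w_0}=\tau(\lambda)$.

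If $\alpha>0$, the one-sided derivatives of $\xi$ are finite there. If $\alpha=0$, then $w_0=0$, $\xi(t)=0$ for $t\leq0$, and $\xi(t)\sim-t$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
For $w=\sigma+it$ with $\sigma\leq0$, we have $S_\lambda'(w)=A+i(B-\alpha)$, where
$$A=1+\sigma-e^\sigma\cos t,\qquad B=t-e^\sigma\sin t.$$
The function $A$ has the sign of $\sigma-\chi(t)$. Along the graph of $\chi$, the function $B$ goes from $0$ to $2\pi$ as $t$ does. We may thus choose $w_0=\chi(t_0)+it_0$ with $B=\alpha$, where $t_0=0$ if $\alpha=0$ and $0<t_0<2\pi$ otherwise. Then $S_\lambda'(w_0)=0$, and $v=e^{w_0}$ solves $ve^{-v}=e^{-1-\lambda}$. For $\alpha=0$ we have $v=1=\tau(0)$. For $\alpha>0$ we have $|v|<1$, and $v=\tau(\lambda)$ because $ve^{-v}$ is starlike, hence injective, in the unit disc.

Define
$$\xi(t)=\max_{[t,t_0]}\chi\quad\text{for }t\leq t_0,\qquad\xi(t)=\min_{[t_0,t]}\chi\quad\text{for }t\geq t_0.$$
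Then $\xi=0$ for $t\leq0$ and $\xi=\sigma_\ast$ for $t\geq3\pi$. Outside finitely many points, the path consists of two kinds of pieces:
\begin{itemize}
\item vertical segments, on which $\xi'=0$ and $A$ has the sign of $t_0-t$;
\item arcs of the graph of $\chi$, on which $A=0$, $\xi'<0$ and $\sin t>0$.
\end{itemize}
On both kinds, $dB/dt=1-e^\xi\cos t-\xi'e^\xi\sin t$ is positive outside finitely many points. Hence $\alpha-B$ has the sign of $t_0-t$. Since $A\xi'=0$,
$$\frac d{dt}S_\lambda(\xi(t)+it)=(\alpha-B)+i\big(A-\xi'(\alpha-B)\big).$$
The real and imaginary parts both have the sign of $t_0-t$. So $\Re S_\lambda$ and $\Im S_\lambda$ both have a strict maximum at $t_0$, and the same holds for $\cos\varphi\,\Re S_\lambda+\sin\varphi\,\Im S_\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:phi}: the Airy limit}
Let $g(z)=e^z-1-z-z^2/2$, so that $S_0=-\frac12-g$. Near $0$, the set where $\Re(e^{-i\varphi}g)>0$ has three components. They are tangent to the sectors of opening $\pi/3$ centred at the angles $\varphi/3$ and $\varphi/3\pm2\pi/3$. The path of Lemma \ref{lem:path} for $\alpha=0$ meets $0$ along the directions $-\pi/2$ and $3\pi/4$. It therefore passes from the component of $\varphi/3-2\pi/3$ to that of $\varphi/3+2\pi/3$.

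The directions $d_\pm=\exp(i\varphi/3\pm0.51\,i\pi)$ are interior to these two sectors. Fix a small $\rho>0$, and let $V$ be the polygonal line with vertices $\rho d_-$, $0$, $\rho d_+$. For some $c>0$ and all $v$ close enough to $1$,
\begin{equation}\label{eq:cubic}
\Re\big(v\,g(z)/\mu\big)\geq c\,|z|^3/|\mu|,\qquad z\in V.
\end{equation}
We deform the path inside the two components so that it contains $V$. On the closure of the remaining part, which is compact, $\Re(e^{-i\varphi}g)$ is positive. We may then translate $V$ by a small number $w_\ast$, adding two short segments at its ends. By continuity and Lemma \ref{lem:int}, there is $\eta>0$ such that, uniformly for $\lambda$ and $w_\ast$ in a fixed neighbourhood of $0$,
\begin{equation}\label{eq:local}
i\sqrt{2\pi\mu}\,f(\lambda)=e^{S_\lambda(w_\ast)/\mu}\left(\int_Ve^{(S_\lambda(w_\ast+z)-S_\lambda(w_\ast))/\mu}dz+O\left(e^{-\eta/|\mu|}\right)\right).
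\end{equation}

Take $w_\ast=0$ and $\lambda=h\ell$. Then $S_\lambda(0)=\frac12(1+\lambda)^2-1$ and $S_\lambda(z)-S_\lambda(0)=\lambda z-g(z)$. Substitute $z=(2|\mu|)^{1/3}e^{i\varphi/3}u$. By (\ref{eq:cubic}) and dominated convergence, the integral over $V$, divided by $(2|\mu|)^{1/3}e^{i\varphi/3}$, tends locally uniformly in $\ell$ to
$$\int_{\infty e^{-0.51i\pi}}^{\infty e^{0.51i\pi}}\exp\left(2^{1/3}e^{-2i\varphi/3}\ell u-\frac{u^3}3\right)du=2\pi i\,\Ai\left(2^{1/3}e^{-2i\varphi/3}\ell\right).$$
This proves (i).

\subsection{Proof of Proposition \ref{prop:phi}: the zero-free region}
Write $\tau=\tau(\lambda)$ and consider the $2\pi i$-periodic holomorphic function
$$Q(\lambda)=(1-\tau)\,e^{(2\tau-\tau^2)/\mu}f(\lambda)^2.$$
At a saddle point $w$ with $e^w=\tau$, one has $S_\lambda(w)=\tau^2/2-\tau$ and $S_\lambda''(w)=1-\tau$. The Gaussian approximation of the integral at $w$ thus amounts to $Q$ being close to $1$. We prove this on the boundary of a suitable domain.\\

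\noindent
\emph{Near the origin.} Let $|\arg\lambda|\leq7\pi/12$ and $K_0h\leq|\lambda|\leq\delta$. We apply (\ref{eq:local}) with $w_\ast=\ln\tau$, for which
$$S_\lambda(w_\ast+z)-S_\lambda(w_\ast)=\tfrac12(1-\tau)z^2-\tau g(z).$$
Recall that $1-\tau\sim\sqrt{2\lambda}$. On the half-lines $\R_+d_\pm$, the argument of $-(1-\tau)z^2/\mu$ is therefore close to $\frac12\arg\lambda-\frac\varphi3\pm0.02\pi$ when $\delta$ is small. The absolute value of this angle is at most $\frac{11\pi}{24}+0.02\pi<\frac\pi2$. For a fixed small $\delta$, we thus have on these half-lines
$$\left|e^{(1-\tau)z^2/(2\mu)}\right|\leq e^{-c|\lambda|^{1/2}|z|^2/|\mu|},\qquad\left|e^{-\tau g(z)/\mu}1_{\{|z|\leq\rho\}}-1\right|\leq C\frac{|z|^3}{|\mu|},$$
where the second bound uses (\ref{eq:cubic}). The bracket in (\ref{eq:local}) therefore equals
$$\pm i\sqrt{\frac{2\pi\mu}{1-\tau}}+O\left(\frac{|\mu|}{|\lambda|}\right).$$
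The relative error is $O(|\mu|^{1/2}|\lambda|^{-3/4})=O(K_0^{-3/4})$. We fix $K_0$ so large that $|Q-1|\leq\frac12$ in this region.\\

\noindent
\emph{Away from the origin.} Let $\lambda_0=-i\alpha$ with $0<\alpha<2\pi$. The saddle point $w_0$ of Lemma \ref{lem:path} is non-degenerate, so its two valleys are tangent to opposite sectors of opening $\pi/2$. The two half-tangents of the path at $w_0$ have arguments in $[-\pi/2,0)$ and $[\pi/2,\pi)$. They make an angle larger than $\pi/2$, so the path goes from one valley to the other.

For $\lambda$ near $\lambda_0$, replace the part of the path near $w_0$ by an arc of steepest descent through the nearby saddle point of $S_\lambda$. By compactness, the rest of the path stays uniformly below the level of this saddle. The error term of Lemma \ref{lem:int} is negligible, because $|\tau^2/2-\tau|\leq\frac32$. The ordinary saddle-point method then shows that $Q\rightarrow1$ uniformly in a fixed neighbourhood of $\lambda_0$.

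By compactness and periodicity, there is $\gamma\in(0,\frac1{10})$ such that $Q\rightarrow1$ uniformly on
$$\{\lambda:\ |\Re\lambda|\leq2\pi\gamma,\ \delta/2\leq|\Im\lambda|\leq\pi\}.$$

\noindent
\emph{Conclusion.} Since $\arctan(2\gamma)<\pi/12$, the two steps together give $|Q-1|\leq\frac12$ on the whole boundary of $\Omega_{2\gamma,K_0}+2\pi i\Z$. On this set $Q$ is a holomorphic function of $e^{-\lambda}$, and it tends to $1$ as $\Re\lambda\rightarrow+\infty$. By the maximum principle, $|Q-1|\leq\frac12$ on the whole set. In particular, $f$ has no zero there.

Finally, put $K=2K_0$ and let $\lambda\in\Omega_{\gamma,K}$ with $\Re\lambda\leq0$. For some fixed $c>0$, the disc of centre $\lambda$ and radius $c|\lambda|$ lies in $\Omega_{2\gamma,K_0}+2\pi i\Z$. Cauchy's estimate gives $Q'/Q=O(1/|\lambda|)$. On the other hand,
$$\frac{Q'}Q=\frac\tau{(1-\tau)^2}-\frac{2\tau}\mu+\frac{2f'}f,$$
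and $|1-\tau|$ is comparable to $|\lambda|^{1/2}$ for such $\lambda$. Hence
$$\frac{f'(\lambda)}{f(\lambda)}-\frac1\mu=\frac{\tau-1}\mu+O\left(\frac1{|\lambda|}\right)=O\left(\frac{|\lambda|^{1/2}}{|\mu|}\right),$$
where the last step uses $|\lambda|\geq Kh$. This proves (ii). \qed

\end{document}
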